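\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title{On the Size of Source-wise Roundtrip Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em roundtrip distance} of two vertices in a weighted directed graph is the weight of the lightest closed walk through both. For an $n$-vertex graph $G=(V,E)$ and a set of sources $S\subseteq V$, a {\em source-wise roundtrip $\alpha$-spanner} is a subgraph that keeps the roundtrip distance of every pair in $S\times V$ within a factor $\alpha$. The best known size bound is about $n\cdot|S|^{2/(\alpha+1)}$. For $|S|=n^\gamma$, where $0<\gamma<1$ is fixed, this bound is near-linear only at nearly logarithmic stretch, whereas in undirected graphs constant stretch suffices.

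We determine the tradeoff for every such $\gamma$: the worst-case size is $n^{1+2^{-\Theta(\alpha)}}$. In particular, $O(n)$ edges suffice for stretch $O(\log\log n)$, and stretch $\Omega(\log\log n)$ is necessary for near-linear size. The upper bound improves the stretch exponentially. The lower bound is unconditional, holds for unweighted graphs, and separates roundtrip spanners from undirected spanners.

For the pairs in $S\times S$ there is no such separation. We construct roundtrip spanners for these pairs with stretch $O(k)$ and size $O((n+|S|^{1+1/k})\log^2(k+1))$. For fixed $k$, this stretch is optimal up to an absolute constant factor. Finally, we show that for an arbitrary set of pairs, every constant stretch requires a polynomial number of edges per pair.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Directed graphs do not have sparse spanners, since a complete bipartite graph with all edges directed to one side cannot lose any edge. The usual remedy, due to \cite{CW00,RTZ08}, is to approximate roundtrip distances. This paper asks how many edges can be saved when only the roundtrip distances to a set of sources matter.

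Throughout, $G=(V,E)$ is a directed graph with $n$ vertices and positive edge weights, and $d_G(u,v)$ is the distance from $u$ to $v$. The {\em roundtrip distance} is $r_G(u,v)=d_G(u,v)+d_G(v,u)$. For a set $\mathcal{P}\subseteq V^2$, a subgraph $H$ is a {\em $\mathcal{P}$-pairwise roundtrip $\alpha$-spanner} if
\[r_H(u,v)\leq\alpha\cdot r_G(u,v)\qquad\text{for all }(u,v)\in\mathcal{P}~.\]
We call $\alpha$ the {\em stretch} of $H$, and its number of edges its {\em size}. For $S\subseteq V$, the spanner is {\em source-wise} if $\mathcal{P}=S\times V$, and it is a {\em subset} spanner if $\mathcal{P}=S\times S$.

When $\mathcal{P}=V^2$, directions cost almost nothing. Undirected graphs have $(2k-1)$-spanners of size $O(n^{1+1/k})$ \cite{ADDJS93}. Following \cite{RTZ08,CDG20}, roundtrip spanners with the same stretch and size $O(kn^{1+1/k})$ were recently obtained in \cite{CL26}.

\subsection{Source-wise Roundtrip Spanners}

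Source-wise roundtrip spanners were introduced in \cite{ZL17}, with stretch $2k+\epsilon$ and size $O(\frac{k^2}{\epsilon}n|S|^{1/k}\log(nW))$ for weights in $[1,W]$. A faster construction with larger stretch was given in \cite{ZHL21}, and stretch $3$ with size $\tilde{O}(n\sqrt{|S|})$ in \cite{SZ23}. The state of the art is stretch $2k-1$ with size $O(kn|S|^{1/k})$ \cite{CL26}. This matches the first bound that was proved for undirected graphs \cite{RTZ05}.

In undirected graphs, however, the product $n\cdot|S|^{1/k}$ can be replaced by a sum, at the price of doubling the stretch. Size $O(n+\sqrt{n}|S|^{1+1/k})$ with stretch $4k-1$ was shown in \cite{EFN17}, and size $(n+|S|^{1+1/k})\cdot n^{o(1)}$ with stretch $4k-1+\epsilon$ in \cite{KP22}. By \cite{NS24}, if $|S|\leq n^\gamma$ for a constant $\gamma<1$, then constant stretch is possible with $O(n\log\log n)$ edges.

This leaves a wide gap for directed graphs. For $|S|=n^\gamma$, the known bounds need stretch $\Omega(\log n/\log\log n)$ to reach size $n\cdot\mathrm{polylog}(n)$. To the best of our knowledge, the only lower bounds are those inherited from undirected graphs, and they do not rule out constant stretch.

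\noindent{\bf Our Results:} We show that the answer lies strictly between these two possibilities. For all integers $j,k\geq1$, we construct a source-wise roundtrip spanner with stretch $O(jk)$ and size
\[O\left(n^{1+2^{-j}}+(n+|S|^{1+1/k})\log^2(k+1)\right)\]
(Theorem \ref{thm:Sourcewise}). We also prove that stretch $\alpha$ may require $\Omega(n\cdot|S|^{2^{-5\alpha}}/\alpha)$ edges, for any number of sources (Theorem \ref{thm:SourcewiseLB}). Hence, for $|S|=n^\gamma$ with any fixed $0<\gamma<1$, the worst-case size is
\[n^{1+2^{-\Theta(\alpha)}}~,\]
compared with the previous bound of $n^{1+O(1/\alpha)}$. The best stretch for linear size, and also for size $n\cdot\mathrm{polylog}(n)$, is $\Theta(\log\log n)$. See Corollary \ref{cor:Tight} for the precise statement.

The constants in our upper bounds are large, so for small values of the stretch the bound of \cite{CL26} remains the best. For $|S|=n^{o(1)}$ our bounds do not match, and we leave that range open.

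\subsection{Subset and Pairwise Roundtrip Spanners}

A pairwise roundtrip spanner for $p$ pairs can be obtained by preserving each direction separately. Exact distances can be preserved with $O(\min\{n\sqrt{p},\,n+n^{2/3}p\})$ edges \cite{CE06,B21}, and bounds for stretch $1+\epsilon$ appear in \cite{KP22,BW23}. Applying \cite{B21} to a spanner of the roundtrip metric on $S$ gives subset spanners with constant stretch and linear size for $|S|=n^\gamma$, provided that $\gamma<1/3$. General one-way bounds cannot cover all $\gamma<1$, since preserving even the reachability of $n^\gamma$ pairs may take $n^{1+\Omega(1)}$ edges once $\gamma>2/3$ \cite{AB18}.

In undirected graphs, $(n+p)\cdot n^{o(1)}$ edges suffice for $p$ pairs, already at stretch $1+\epsilon$ \cite{KP22,ES23}. Upper and lower bounds on the number of edges per pair, the {\em size overhead}, were proved in \cite{NS24}.

\noindent{\bf Our Results:} We construct subset roundtrip spanners with stretch $O(k)$ and size $O((n+|S|^{1+1/k})\log^2(k+1))$ (Theorem \ref{thm:Subset}). Thus constant stretch and linear size are possible for every fixed $\gamma<1$. The same bound, with $p$ in place of $|S|$, follows for any $p$ pairs. In contrast with undirected graphs, a polynomial overhead is necessary here: for every fixed $\alpha$ there are instances with $n=O(p)$ that need $p^{1+\Omega(1/\alpha^2)}$ edges (Theorem \ref{thm:PairwiseLB}). We do not know where the optimal exponent of the overhead lies between $\Omega(1/\alpha^2)$ and $O(1/\alpha)$.

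\subsection{Technical Overview}

In an undirected graph, a subset spanner becomes source-wise once every vertex is joined to its closest source \cite{EFN17,NS24}. The added paths form a forest, so this step is essentially free. In a directed graph, the roundtrips to the closest sources can have a dense union. One can still take a forest of shortest paths into $S$, but it may lead a vertex $v$ to a source from which the way back to $v$ is long. This step turns out to be responsible for the exponent $2^{-\Theta(\alpha)}$.

\subsubsection{Lower Bounds}

Each source in our graph owns a cycle that passes through $\alpha$ consecutive {\em zones}. Within a zone, the cycles are divided into groups, and the cycles of a group run through one dense layered graph, along paths that are unique between their ends. Such graphs are standard \cite{A02,H03,CE06}. If a spanner omits an edge of one of these paths, then a walk that enters the zone on that cycle must leave it on a different cycle.

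We choose the groups to be cosets of subgroups that have no short relations, as in the high-girth graphs of \cite{M82}. Changes of cycle must then be undone in reverse order. Since the zones can only be traversed forwards, a walk that changes cycles in all $\alpha$ zones needs $\alpha$ further rounds to return. To force these changes, each zone is made denser than the number of cycles that a walk can reach before entering it. The densities therefore grow doubly exponentially, as do the parameters in the hierarchy of \cite{ABP18}. In undirected graphs, unique paths and high girth were used, separately, for the two pairwise lower bounds of \cite{NS24}.

\subsubsection{Reaching a Nearby Source}

Suppose that we are given $n/x$ shortest paths. We cut each path at its first vertex in a random set, and keep a random fraction of the cut paths in full. Any other path is kept only until it meets one of these, which it then follows to its end. Before this happens it meets few other paths. A local version of the branching triple argument of \cite{B21} then shows that the union is sparse. Every path now either survives, or is diverted to one of only $n/x^{7/6}$ {\em hubs}.

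We repeat this from the hubs, each heading to its own closest source. Each repetition adds only a constant to the stretch, and after $O(\log\log n)$ repetitions no hubs remain. The general principle that fewer demands can afford longer paths also underlies the hierarchies of \cite{KP22}.

\subsubsection{Subset Spanners}

For subset spanners a walk must reach a specific destination. Combining hubs with the bunches of \cite{TZ05} still reduces the number of endpoints from $n/x$ to $n/x^{7/6}$, but now each such step {\em multiplies} the stretch by a constant. To obtain stretch $O(k)$, we classify the pairs by the number of vertices on their roundtrip. Long roundtrips are hit by a small set, and moving towards that set needs only the cheaper, additive steps. After these steps and a constant number of multiplicative ones, so few endpoints remain that we can afford an ordinary spanner on them. Classes with longer roundtrips use more additive steps, but this is offset by the smaller stretch of their final spanner.

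\subsection{Organization}

Section \ref{sec:Prelim} fixes notation. Both lower bounds are proved in Section \ref{sec:LB}. Section \ref{sec:Hubs} develops the diversion of paths to hubs, and uses it to connect every vertex to a nearby source. The subset, pairwise and source-wise spanners are constructed in Section \ref{sec:Spanners}.

\section{Preliminaries} \label{sec:Prelim}

We write $d,r$ for $d_G,r_G$, and $|F|$ for the number of edges of a subgraph $F$. The weight of a walk $Q$ is $w(Q)$. Walks and paths may consist of a single vertex. Logarithms are to base $2$.

In the upper bounds we assume that $G$ is strongly connected, so that $r$ is a metric. To ensure this, add the missing edges of a Hamiltonian cycle, with weights so large that no pair whose roundtrip distance was finite can use them within the allowed stretch. Reversing all the edges of $G$ does not change $r$, so every construction below can also be applied in the opposite direction.

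For every $u,v\in V$ we fix a {\em canonical} shortest path $P_{u,v}$ from $u$ to $v$, breaking ties by an infinitesimal perturbation of the weights. Then every subpath of a canonical path is canonical.

\begin{definition}
The {\em cost} of a walk $Q$ from $u$ to $v$ is $\cost(Q)=w(Q)+d(v,u)$. The {\em excess} of a subgraph $F$ is $\ex(F)=\sum_{y\in V}\max\{0,\deg_F(y)-2\}$, where $\deg_F$ denotes the out-degree in $F$.
\end{definition}

Clearly $|F|\leq2n+\ex(F)$. For a walk $Q$ from $u$ to $v$, both $w(Q)$ and $r(u,v)$ are at most $\cost(Q)$. Also, $\cost(P_{u,v})=r(u,v)$.

\begin{lemma} \label{lemma:Cost}
The cost of a concatenation of walks is at most the sum of their costs. The cost of a subwalk of $Q$ is at most $\cost(Q)$.
\end{lemma}

\begin{proof}
The first claim is the triangle inequality for the way back. For the second, let $Q=Q_1Q_2Q_3$ lead from $u$ to $v$. The distance from the end of $Q_2$ to its start is at most $w(Q_3)+d(v,u)+w(Q_1)$.
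\end{proof}

We use the following classical result.

\begin{theorem}[\cite{ADDJS93}] \label{thm:Greedy}
For every integer $t\geq1$, every undirected weighted graph on $m$ vertices has a subgraph with $O(m^{1+1/t})$ edges that preserves all distances within a factor $2t-1$.
\end{theorem}

\section{Lower Bounds for Roundtrip Spanners} \label{sec:LB}

Fix an integer $\alpha\geq1$. All the graphs in this section are unweighted.

\subsection{The Construction}

The first ingredient is a simple form of the layered graphs of \cite{A02,H03,CE06}.

\begin{lemma} \label{lemma:Gadget}
For every integer $g\geq2$ there is a directed graph $D[g]$ on at most $8g^6$ vertices with the following properties.
\begin{enumerate}
\item The vertices are arranged in layers $0,1,\dots,g$, and every edge leads from one layer to the next.
\item There are $g^6$ edge-disjoint {\em special} paths from layer $0$ to layer $g$, each of which is the only path in $D[g]$ between its ends.
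\end{enumerate}
\end{lemma}

\begin{proof}
Layer $l$ consists of the integer triples $(l,x,y)$ with $0\leq x<2g^2$ and $0\leq y<2g^3$. The number of vertices is $4(g+1)g^5\leq8g^6$. For all integers $0\leq x<g^2$, $0\leq y<g^3$ and $0\leq t<g$, the vertices $(l,x+lt,y+lt^2)$, for $l=0,\dots,g$, form a special path. The edges of $D[g]$ are the edges of these paths.

An edge determines $t$, and then also $x,y$, so the special paths are edge-disjoint. Consider a path with the same ends as a special path with parameter $t$, and let $t_1,\dots,t_g$ be the parameters of its edges. Then $\sum_lt_l=gt$ and $\sum_lt_l^2=gt^2$. Hence $\sum_l(t_l-t)^2=0$, and the two paths coincide.
\end{proof}

For the second ingredient, let $K_1,\dots,K_\alpha$ be subgroups of a group $\Gamma$. A {\em letter of type $i$} is an element of $K_i$, tagged with $i$, and a {\em word} is a sequence of letters. A word is {\em reduced} if it has no identity letter and no two adjacent letters of the same type. Repeatedly deleting identity letters and multiplying adjacent letters of the same type turns any word into its {\em reduced form}. This is the unique normal form of the word in the free product $K_1*\dots*K_\alpha$. It has the same product in $\Gamma$ as the original word, and its sequence of types is a subsequence of the original one. The next lemma follows the idea of \cite{M82}, of reducing a free matrix group modulo an ideal.

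\begin{lemma} \label{lemma:Group}
Let $q_1,\dots,q_\alpha\geq2$ be powers of two, and suppose that $q=\max_iq_i\geq\alpha$. There is a group $\Gamma$ of order $q^{4\alpha^2}$, with subgroups $K_i$ of order $q_i$, in which every word of length at most $\alpha^2$ with product $1$ has an empty reduced form.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of $2\times2$ matrices over $\mathbb{F}_q[\tau]/(\tau^{\alpha^2+1})$ that are congruent to $I$ modulo $\tau$. Its order is $q^{4\alpha^2}$. Choose distinct $\theta_1,\dots,\theta_\alpha\in\mathbb{F}_q$, and let
\[u_i=(1,\theta_i)^T~,\qquad v_i=(-\theta_i,1)^T~,\qquad N_i=u_iv_i^T~.\]
Then $v_i^Tu_{i'}=\theta_{i'}-\theta_i$, and in particular $N_i^2=0$. Let $C_i$ be an additive subgroup of $\mathbb{F}_q$ of order $q_i$. The set $K_i=\{I+\lambda\tau N_i\;|\;\lambda\in C_i\}$ is a subgroup of $\Gamma$ of order $q_i$.

Take a reduced word of length $1\leq l\leq\alpha^2$, whose $t$-th letter is $I+\lambda_t\tau N_{i_t}$. The coefficient of $\tau^l$ in its product is
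\[\prod_{t=1}^l\lambda_t\cdot\prod_{t=1}^{l-1}(\theta_{i_{t+1}}-\theta_{i_t})\cdot u_{i_1}v_{i_l}^T\neq0~.\]
So the product is not $I$. The lemma follows, since reducing a word does not make it longer.
\end{proof}

We now define the graph. Its parameters are an integer $b\geq1$ and powers of two $g_1,\dots,g_\alpha\geq2$ with $\max_ig_i^6\geq\alpha$. Let $\Gamma,K_1,\dots,K_\alpha$ be given by Lemma \ref{lemma:Group} for $q_i=g_i^6$.

A {\em block} has $\alpha+1$ {\em ports} $\sigma^0,\dots,\sigma^\alpha$ for every $\sigma\in\Gamma$. For every $1\leq i\leq\alpha$ and every left coset of $K_i$, it also has a copy of $D[g_i]$, whose special paths are matched bijectively with the elements of the coset. Denote by $\pi_i(\sigma)$ the special path that is matched with $\sigma$ in the copy of the coset $\sigma K_i$. We add an edge from $\sigma^{i-1}$ to the first vertex of $\pi_i(\sigma)$, and an edge from the last vertex of $\pi_i(\sigma)$ to $\sigma^i$. The paths $\pi_i(\sigma)$ of a block are pairwise edge-disjoint, and $\pi_i(\sigma)$ has $g_i$ edges.

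The graph $G$ consists of $b$ disjoint blocks, and of one {\em source} for every $\sigma\in\Gamma$, which we also denote by $\sigma$. For every block, we add the edges $(\sigma,\sigma^0)$ and $(\sigma^\alpha,\sigma)$. The number of vertices in $G$ is at most
\begin{equation} \label{eq:Vertices}
|\Gamma|+b\left((\alpha+1)|\Gamma|+8\alpha|\Gamma|\right)\leq11\alpha b|\Gamma|~.
\end{equation}

A {\em round} is a walk that leaves a source, crosses one block, and ends at a source. All rounds have the same length $\Lambda=2+\sum_i(g_i+2)$. A round that starts at $\sigma_0$ visits ports $\sigma_0^0,\sigma_1^1,\dots,\sigma_\alpha^\alpha$ and ends at $\sigma_\alpha$, where $\sigma_i=\sigma_{i-1}h_i$ for some $h_i\in K_i$. We call $h_1,\dots,h_\alpha$ the letters of the round. By the uniqueness in Lemma \ref{lemma:Gadget},
\begin{equation} \label{eq:Identity}
\text{if }h_i=1\text{, then the round contains the whole path }\pi_i(\sigma_{i-1})\text{ of its block.}
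\end{equation}

Every closed walk from a source splits into rounds, and the paths $\pi_1(\sigma),\dots,\pi_\alpha(\sigma)$ give a round from $\sigma$ to itself. So $r(\sigma,\sigma^0)=\Lambda$ for the port $\sigma^0$ of any block. The only edge that enters $\sigma^0$ comes from $\sigma$. Therefore, a subgraph with stretch $\alpha$ for the pair $(\sigma,\sigma^0)$ contains a closed walk of at most $\alpha$ rounds that starts with the edge $(\sigma,\sigma^0)$.

\begin{lemma} \label{lemma:ClosedWalks}
Let $W$ be a closed walk from a source $\sigma$, with at least one and at most $\alpha$ rounds. Then:
\begin{enumerate}
\item The first round of $W$ has an identity letter.
\item For some $i$, the walk $W$ contains the path $\pi_i(\sigma)$ of some block.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters of all the rounds form a word of length at most $\alpha^2$. Its product is $1$, because $W$ is closed. By Lemma \ref{lemma:Group}, it is trivial in the free product.

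Suppose that none of the letters $h_1,\dots,h_\alpha$ of the first round is the identity. Then the rest of the word has reduced form $h_\alpha^{-1},\dots,h_1^{-1}$, so its types contain $\alpha,\alpha-1,\dots,1$ as a subsequence. The types increase within each round, so this subsequence uses $\alpha$ different rounds. Only $\alpha-1$ rounds are available, which proves the first item.

For the second item, cut the word after every prefix whose reduced form is empty. Consider a resulting segment of length greater than $1$, and read it letter by letter. The reduced form of the part read so far is nonempty until the last step. Appending a letter only affects the end of a reduced word, so the type of its first letter stays the same throughout. The last letter of the segment cancels the whole reduced word, which must therefore be a single letter of the same type. Thus the first and last letters of the segment have the same type. The length of the segment is then $1$ modulo $\alpha$, and at least $\alpha+1$.

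All segments thus have length $1$ modulo $\alpha$, and the total length is a multiple of $\alpha$. Hence there are at least $\alpha$ segments. As $\alpha(\alpha+1)>\alpha^2$, one of them has length $1$. This is an identity letter, of some type $i$, and the letters before it have product $1$. By (\ref{eq:Identity}), the walk contains $\pi_i(\sigma)$.
\end{proof}

\subsection{Source-wise Spanners}

\begin{theorem} \label{thm:SourcewiseLB}
For all integers $\alpha\geq1$ and $n\geq s\geq2$, there is an unweighted directed $n$-vertex graph with a set of $s$ sources, for which every source-wise roundtrip $\alpha$-spanner has size at least
\[\frac{n\cdot s^{2^{-5\alpha}}}{88\alpha}~.\]
\end{theorem}

\begin{proof}
Let $\eta=24\alpha^2\cdot7^{\alpha-1}$. Since $\frac{24}{7}\alpha^2\leq4^\alpha$, we have $\eta\leq2^{5\alpha}$, so it is enough to prove the bound $n s^{1/\eta}/(88\alpha)$. Note that $11\alpha\leq2^\eta$. If $s<11\alpha\cdot2^\eta$, then $s^{1/\eta}<4$, and a directed $n$-cycle gives the bound.

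Otherwise, let $g\geq2$ be the largest power of two with $11\alpha g^\eta\leq s$. Then $g\geq s^{1/\eta}/4$. We use the construction with $g_i=g^{7^{i-1}}$. For this choice, $|\Gamma|=g^\eta$ and
\begin{equation} \label{eq:Product}
|K_1|\cdots|K_{i-1}|=g^{7^{i-1}-1}=\frac{g_i}{g}~.
\end{equation}
Take $b=\left\lfloor\frac{n}{11\alpha|\Gamma|}\right\rfloor$. As $11\alpha|\Gamma|\leq s\leq n$, we have $b\geq\frac{n}{22\alpha|\Gamma|}$. By (\ref{eq:Vertices}), the graph has at most $n$ vertices, and it has at most $s$ sources. We add isolated vertices, and declare further vertices to be sources, until these numbers are exactly $n$ and $s$. Only the original sources are used below.

Let $H$ be a source-wise roundtrip $\alpha$-spanner, and fix a block. Let $T_i$ be the set of all $\sigma\in\Gamma$ for which $H$ contains the whole path $\pi_i(\sigma)$ of this block.

For every $\sigma\in\Gamma$, the spanner has a closed walk from $\sigma$ of at most $\alpha$ rounds, whose first round crosses our block. By the first item of Lemma \ref{lemma:ClosedWalks} and by (\ref{eq:Identity}), the letters of this round satisfy $\sigma h_1\cdots h_{i-1}\in T_i$ for some $i$. That is, $\sigma\in T_iK_{i-1}\cdots K_1$. These $\alpha$ product sets therefore cover $\Gamma$, and (\ref{eq:Product}) gives
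\[|\Gamma|\leq\sum_{i=1}^\alpha|T_i|\cdot\frac{g_i}{g}~.\]
The special paths are edge-disjoint, so $H$ has at least $\sum_i|T_i|g_i\geq g|\Gamma|$ edges inside the block. Summing over the blocks,
\[|H|\geq bg|\Gamma|\geq\frac{ng}{22\alpha}\geq\frac{ns^{1/\eta}}{88\alpha}~.\qedhere\]
\end{proof}

\subsection{Pairwise Spanners}

With a single block, all the rounds of a walk use the same special paths. This allows all the parameters $g_i$ to be equal.

\begin{theorem} \label{thm:PairwiseLB}
For every integer $\alpha\geq1$ and infinitely many $p$, there is an unweighted directed graph on at most $11\alpha p$ vertices and a set $\mathcal{P}$ of $p$ pairs, for which every $\mathcal{P}$-pairwise roundtrip $\alpha$-spanner has size at least $p^{1+\frac{1}{24\alpha^2}}$.
\end{theorem}

\begin{proof}
Take $b=1$ and $g_1=\dots=g_\alpha=g$, for a power of two $g>\alpha$. Let $\mathcal{P}=\{(\sigma,\sigma^0)\;|\;\sigma\in\Gamma\}$, so that $p=|\Gamma|=g^{24\alpha^2}$. The number of vertices is bounded by (\ref{eq:Vertices}). By the second item of Lemma \ref{lemma:ClosedWalks}, for every $\sigma$ the spanner contains one of the paths $\pi_i(\sigma)$. These paths are edge-disjoint, so the size is at least $gp$.
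\end{proof}

\section{An Upper Bound for Reaching a Nearby Source} \label{sec:Hubs}

\subsection{Diverting Paths to Hubs}

The following lemma is the basis of all our upper bounds. Its proof uses the observation of \cite{B21} that three canonical paths can split three ways at no more than one vertex.

\begin{lemma} \label{lemma:Hubs}
Let $P_1,\dots,P_m$ be a sequence of canonical paths, not necessarily distinct, and let $q,z\in(0,1]$. There is a set $B\subseteq V$ of {\em hubs}, and there are walks $R_1,\dots,R_m$, called {\em routes}, with the following properties.
\begin{enumerate}
\item For every $t$, either $R_t=P_t$, or $R_t$ ends at a hub and consists of a prefix of $P_t$ followed by a subpath of $P_u$, for some $u\leq t$.
\item $|B|\leq3(zn+qm)$.
\item The union $F$ of the routes satisfies $\ex(F)\leq3\left(\frac{m}{q^2}+\frac{qm}{z}\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
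Sample every vertex into a set $Z$ with probability $z$, and {\em mark} every index in $\{1,\dots,m\}$ with probability $q$, all independently. Let $P'_t$ be the prefix of $P_t$ that ends at its first vertex in $Z$, or all of $P_t$ if there is no such vertex. The expected number of edges of $P'_t$ is at most $1/z$. Let $B$ consist of $Z$ and of the last vertex of $P'_u$, for every marked $u$. Then $\mathbb{E}|B|\leq zn+qm$.

Suppose that $P'_t$ meets $P'_u$ for some marked $u<t$. Let $Q_t$ be the prefix of $P'_t$ that ends at the first vertex where this happens. The route $R_t$ follows $Q_t$, and then follows this path $P'_u$ to its end. If there is no such $u$, let $R_t=Q_t=P'_t$. This path either ends in $Z$ or equals $P_t$. The first item holds in both cases.

Let $F_1=\bigcup_tQ_t$, and let $F_2$ be the union of the paths $P'_u$ over the marked $u$. Then $F\subseteq F_1\cup F_2$, so $\ex(F)\leq\ex(F_1)+|F_2|$. Also, $\mathbb{E}|F_2|\leq qm/z$. It remains to bound $\ex(F_1)$.

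Let $X_t$ be the number of indices $u<t$ such that $P'_u$ contains a vertex of $Q_t$ other than its last vertex. Condition on $Z$, and list the indices $u<t$ for which $P'_u$ meets $P'_t$, ordered by the first position on $P'_t$ where they meet. The indices counted by $X_t$ form a prefix of this list, and none of them is marked. Hence $\Pr[X_t\geq i]\leq(1-q)^i$, and
\begin{equation} \label{eq:Pairs}
\mathbb{E}\binom{X_t}{2}=\sum_{i\geq2}(i-1)\Pr[X_t\geq i]\leq\frac{1}{q^2}~.
\end{equation}

Label each edge of $F_1$ with an index $t$ such that the edge lies on $Q_t$. Three distinct edges that leave the same vertex $y$ have three distinct labels $u<u'<t$. Both $u$ and $u'$ are counted by $X_t$, since $y$ is not the last vertex of $Q_t$.

We claim that the three labels determine $y$, and hence the three edges. Suppose that they also arise at a vertex $y'\neq y$. Then $P_u,P_{u'},P_t$ all contain $y$ and $y'$, and leave each of these two vertices by three distinct edges. Two of the paths visit $y,y'$ in the same order, say $y$ first. Both contain the canonical path $P_{y,y'}$, so they leave $y$ by the same edge, a contradiction. We conclude that
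\[\ex(F_1)\leq\sum_{y\in V}\binom{\deg_{F_1}(y)}{3}\leq\sum_{t=1}^m\binom{X_t}{2}~.\]

With (\ref{eq:Pairs}), this gives $\mathbb{E}[\ex(F)]\leq m/q^2+qm/z$. By Markov's inequality, the second and third items hold together with probability at least $1/3$.
\end{proof}

\subsection{A Hierarchy of Hubs}

Fix a nonempty set $S\subseteq V$. For every vertex $v$, let $p(v)\in S$ be a source that is closest to $v$ in roundtrip distance, and let $\rho(v)=r(v,p(v))$. We look for a sparse subgraph in which $v$ can walk to some source at a cost that is comparable to $\rho(v)$. The way back, which is part of the cost, is measured in $G$.

\begin{theorem} \label{thm:Reach}
For every integer $j\geq1$ there is a subgraph $H$ with $O(n^{1+2^{-j}})$ edges, which contains, for every $v\in V$, a walk from $v$ to a source with cost at most $8(5j+6)\cdot\rho(v)$.
\end{theorem}

\begin{proof}
Let $h=5j+6$, $x_1=6^{30}\cdot n^{2^{-j-1}}$, and $x_{i+1}=x_i^{7/6}$. We build sets $A_0=V,A_1,\dots,A_h$ such that $|A_i|\leq n/x_i$ for $i\geq1$. At level $i<h$, apply Lemma \ref{lemma:Hubs} to the paths $P_{a,p(a)}$, for $a\in A_i\setminus S$, in non-decreasing order of $\rho(a)$. Let $A_{i+1}$ be the set of hubs, let $R_i(a)$ be the route of $a$, and let $F_i$ be the union of these routes.

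At level $0$ we take $q=z=\frac{1}{6x_1}$. Then $|A_1|\leq n/x_1$ and $\ex(F_0)=O(nx_1^2)=O(n^{1+2^{-j}})$. At level $i\geq1$ we take $q=x_i^{-2/5}$ and $z=x_i^{-6/5}$. There are at most $n/x_i$ paths, and $x_i\geq6^{30}$, so
\[|A_{i+1}|\leq6nx_i^{-6/5}\leq\frac{n}{x_{i+1}}~,\qquad\ex(F_i)\leq6nx_i^{-1/5}~.\]
It follows that $\sum_i\ex(F_i)=O(n^{1+2^{-j}})$. Since $(7/6)^5>2$, we have $x_h\geq x_1^{2^{j+1}}>n$, and thus $A_h=\emptyset$.

The route $R_i(a)$ ends in $S\cup A_{i+1}$. It consists of at most two subpaths of paths $P_{a',p(a')}$ with $\rho(a')\leq\rho(a)$. By Lemma \ref{lemma:Cost},
\begin{equation} \label{eq:Route}
\cost(R_i(a))\leq2\rho(a)~,\qquad\text{and}\qquad\rho(y)\leq\rho(a)\text{ for every vertex }y\text{ of }R_i(a)~.
\end{equation}

Taking all of $\bigcup_iF_i$ would add a term of $2hn$ to the size. To avoid it, we keep only one level at each vertex. Define the {\em rank} of $R_i(a)$ to be the pair $(\lceil\log\rho(a)\rceil,-i)$, and compare ranks lexicographically. For every vertex $y$ that is left by an edge of some route, let $R^y$ be such a route of minimum rank, and let $i(y)$ be its level. The edges of $H$ that leave $y$ are those of $F_{i(y)}$. Then
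\[|H|\leq2n+\sum_i\ex(F_i)=O(n^{1+2^{-j}})~.\]

A source $v$ uses the trivial walk. For $v\notin S$, we start to follow $R_0(v)$, and proceed by two rules. Let $i$ be the level of the current route.
\begin{itemize}
\item If its next edge leaves $y$ and is missing from $H$, we continue from $y$ along $R^y$. Here $i(y)\neq i$, so by minimality the rank strictly decreases.
\item If the route ends at a source, we stop. If it ends at a vertex $a\notin S$, then $a\in A_{i+1}$, so $i+1<h$, and we continue along $R_{i+1}(a)$. By (\ref{eq:Route}), the rank strictly decreases.
\end{itemize}
There are finitely many ranks, so we reach a source, using only edges of $H$. The resulting walk is a concatenation of subwalks of routes with distinct ranks. For every integer $\kappa\leq\lceil\log\rho(v)\rceil$, at most $h$ of these ranks have first coordinate $\kappa$, and no larger $\kappa$ occurs. By (\ref{eq:Route}) and Lemma \ref{lemma:Cost}, the total cost is at most
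\[\sum_{\kappa\leq\lceil\log\rho(v)\rceil}h\cdot2^{\kappa+1}\leq8h\cdot\rho(v)~.\qedhere\]
\end{proof}

\section{Subset, Pairwise and Source-wise Roundtrip Spanners} \label{sec:Spanners}

\subsection{Subset and Pairwise Spanners}

The {\em tour} of a pair $(u,v)$ of distinct vertices is the closed walk that consists of $P_{u,v}$ followed by $P_{v,u}$. Its weight is $r(u,v)$, and it has at most twice as many edges as distinct vertices. In the next definition and the two lemmas after it, $\mathcal{W}$ is a fixed family of tours, and $N\geq\max\{n,2\}$.

\begin{definition}
An {\em $(\ell,\Delta)$-chain} between $a$ and $b$ is a sequence $a=y_0,y_1,\dots,y_l=b$ with $0\leq l\leq\ell$, in which every two consecutive vertices lie on a common tour of $\mathcal{W}$ of weight at most $\Delta$. We write $a\sim_{\ell,\Delta}b$ if such a chain exists. We denote by $\Delta_\ell(a,b)$ the least $\Delta\geq0$ with $a\sim_{\ell,\Delta}b$, or $\infty$ if there is none.
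\end{definition}

Chains can be reversed and concatenated. Following each tour from $y_{i-1}$ to $y_i$, for at most one full turn, converts an $(\ell,\Delta)$-chain into a walk from $a$ to $b$ of weight at most $\ell\Delta$. This walk consists of at most $3\ell$ canonical paths, which we call the {\em pieces} of the chain. Each piece lies on one of the tours of the chain.

The first lemma replaces a set of endpoints by a smaller one. The lists in its proof are the bunches of \cite{TZ05}, taken with respect to $\Delta_\ell$.

\begin{lemma} \label{lemma:Step}
Let $\ell\geq1$ be an integer, let $x\geq(132\ell)^{30}$, and let $T\subseteq V$ satisfy $|T|\leq N/x$. There is a subgraph $F$ with $O(\ell N)$ edges, and a set $T'\subseteq V$ with $|T'|\leq\frac{N}{2x^{7/6}}$, such that the following holds for every $\Delta\geq0$ and all $a,b\in T$ with $a\sim_{\ell,\Delta}b$. Either $d_F(a,b)\leq\ell\Delta$, or there are $a',b'\in T'$ with
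\[d_F(a,a')\leq(\ell+1)\Delta~,\quad a\sim_{\ell+1,\Delta}a'~,\qquad d_F(b',b)\leq(\ell+1)\Delta~,\quad b'\sim_{\ell+1,\Delta}b~.\]
\end{lemma}

\begin{proof}
We first take care of $a'$. Sample every vertex of $T$ into a set $U$, independently with probability $x^{-1/5}$. For every $a\in T$, list the vertices $b\in T$ with $\Delta_\ell(a,b)<\infty$ in non-decreasing order of this value, with ties broken before the sampling. Cut the list right after its first vertex in $U$, if it has one. The expected length of each list is at most $x^{1/5}$. By Markov's inequality, we can fix $U$ so that $|U|\leq3Nx^{-6/5}$, and the lists have total length at most $3Nx^{-4/5}$.

For every $a\in T$ and every $b$ in the list of $a$, fix an $(\ell,\Delta_\ell(a,b))$-chain from $a$ to $b$, and give its pieces the {\em priority} $\Delta_\ell(a,b)$. Altogether there are $m\leq9\ell Nx^{-4/5}$ pieces. Apply Lemma \ref{lemma:Hubs} to them, in non-decreasing order of priority, with $q=x^{-2/5}$ and $z=x^{-6/5}$. The union $F$ of the routes and the set $B$ of hubs satisfy
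\[|F|\leq2n+54\ell N~,\qquad|U\cup B|\leq33\ell Nx^{-6/5}~.\]

Suppose that $a,b\in T$ and $a\sim_{\ell,\Delta}b$. If $b$ is in the list of $a$, let $b^*=b$. Otherwise, let $b^*\in U$ be the last vertex of this list. In both cases $\Delta_\ell(a,b^*)\leq\Delta$. Consider the pieces of the chain from $a$ to $b^*$. If each of them equals its route, then $d_F(a,b^*)\leq\ell\Delta$. In this case either $b^*=b$, or we may take $a'=b^*$.

Otherwise, walk along the chain until the first piece that differs from its route, and follow that route. It stays on the piece up to some vertex $y$, so $d_F(a,y)\leq\ell\Delta$ and $a\sim_{\ell,\Delta}y$. It then continues to a hub $a'$ along a piece of priority at most $\Delta$. That piece lies on a tour of weight at most $\Delta$, so $a'$ is as required.

To take care of $b'$, repeat the construction in the reversed graph with the reversed tours. Take the union of the two subgraphs, and let $T'$ be the union of the two sets $U\cup B$. Then $|T'|\leq66\ell Nx^{-6/5}\leq\frac12Nx^{-7/6}$, by the assumption on $x$.
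\end{proof}

The second lemma connects the endpoints directly, once there are few enough of them.

\begin{lemma} \label{lemma:Finish}
Let $x>1$, and let $T\subseteq V$ satisfy $|T|\leq N/x$. Suppose that every tour of $\mathcal{W}$ has at most $\sqrt{x}/\ell$ edges, and let $t=\left\lceil\frac{2\log N}{\log x}\right\rceil$. There is a subgraph $F$ with $O(N)$ edges, such that $d_F(a,b)\leq2t\ell\Delta$ whenever $a,b\in T$ and $a\sim_{\ell,\Delta}b$.
\end{lemma}

\begin{proof}
Form an undirected graph on $T$, in which distinct $a,b$ are joined by an edge of weight $\Delta_\ell(a,b)$ whenever this value is finite. Since $|T|^{1/t}\leq\sqrt{x}$, Theorem \ref{thm:Greedy} gives a $(2t-1)$-spanner of this graph with $O(N/\sqrt{x})$ edges. For each of its edges $\{a,b\}$, add to $F$ the tours of an $(\ell,\Delta_\ell(a,b))$-chain between $a$ and $b$. These tours have at most $\sqrt{x}$ edges in total. They connect $a$ to $b$, and $b$ to $a$, with weight at most $\ell\Delta_\ell(a,b)$. Both claims follow.
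\end{proof}

We can now construct the subset spanner.

\begin{theorem} \label{thm:Subset}
Let $G=(V,E)$ be a weighted directed $n$-vertex graph, let $S\subseteq V$, and let $k\geq1$ be an integer. There is a subset roundtrip $O(k)$-spanner for $S$ with size
\[O\left((n+|S|^{1+1/k})\log^2(k+1)\right)~.\]
\end{theorem}

\begin{proof}
Let $C$ be an absolute constant such that
\begin{equation} \label{eq:Constant}
C^{(7/6)^c}\geq\left(132\cdot3^{15}(4c+2)\right)^{30}\qquad\text{for every integer }c\geq0~.
\end{equation}
It exists because the left side grows doubly exponentially in $c$. Set
\[M=\max\{n,|S|^{1+1/k}\}~,\qquad N=2CM~,\qquad x_0=C\cdot M^{\frac{1}{k+1}}~,\qquad x_{i+1}=x_i^{7/6}~.\]
Then $|S|\leq\frac{N}{2x_0}$ and $x_i\geq N^{(7/6)^i/(k+1)}$.

The {\em class} of a pair $(u,v)$ of distinct vertices of $S$ is the least $c\geq0$ such that its tour has fewer than $x_{c+1}^3$ distinct vertices. If a class $c\geq1$ is nonempty, then $x_c\leq n\leq N$. So every nonempty class satisfies
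\begin{equation} \label{eq:Classes}
(7/6)^c\leq k+1~.
\end{equation}
For each nonempty class we construct a subgraph $H$ with $O((c+1)N)$ edges, such that $d_H(u,v)=O(k)\cdot r(u,v)$ for every pair $(u,v)$ of this class. By (\ref{eq:Classes}), the union of these subgraphs proves the theorem. Fix $c$, and let $\mathcal{W}$ be the family of tours of the pairs of class $c$.

\medskip\noindent{\bf A hitting set.}
If $c=0$, let $Y=\emptyset$. Otherwise, every tour of $\mathcal{W}$ has at least $x_c^3$ vertices. For every vertex $y$ that lies on some tour of $\mathcal{W}$, let $W_y$ be a lightest such tour. Sample every vertex independently with probability $x_c^{-3/2}$, and add one vertex of each $W_y$ that was missed. The expected size of the resulting set is at most $nx_c^{-3/2}+n\exp(-x_c^{3/2})\leq2nx_c^{-3/2}$. Hence there is a set $Y$ with $|Y|\leq\frac{N}{2x_c}$ that meets every $W_y$.

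\medskip\noindent{\bf The construction.}
Let $\ell_i=4i+1$ for $i\leq c$, and $\ell_{i+1}=3\ell_i+2$ for $i\geq c$. Write $f=c+15$, so that $\ell_f<3^{15}(4c+2)$. We build sets $T_0,\dots,T_f$ with $|T_i|\leq N/x_i$, starting from $T_0=S\cup Y$.
\begin{itemize}
\item For $0\leq i<c$, apply Lemma \ref{lemma:Step} to $T_i$ with $x=x_i$ and $\ell=1$. Let $T_{i+1}=T'\cup Y$.
\item For $c\leq i<f$, apply Lemma \ref{lemma:Step} to $T_i$ with $x=x_i$ and $\ell=\ell_i$. Let $T_{i+1}=T'$.
\item Apply Lemma \ref{lemma:Finish} to $T_f$ with $x=x_f$ and $\ell=\ell_f$.
\end{itemize}
The assumption on $x$ in Lemma \ref{lemma:Step} holds by (\ref{eq:Constant}). For Lemma \ref{lemma:Finish}, note that $(7/6)^{14}>8$, and that $x_{c+1}\geq2\ell_f$ by (\ref{eq:Constant}). Thus $\sqrt{x_f}/\ell_f\geq x_{c+1}^4/\ell_f\geq2x_{c+1}^3$, which bounds the number of edges in a tour of $\mathcal{W}$.

Let $H$ be the union of all the resulting subgraphs. There are $c$ steps of size $O(N)$, then $15$ steps of size $O((c+1)N)$, and a last step of size $O(N)$. So $|H|=O((c+1)N)$.

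\medskip\noindent{\bf The stretch.}
Fix a pair $(u,v)$ of class $c$, and let $\Delta=r(u,v)$. We may assume that $d_H(u,v)>2\ell_f\Delta$, since $\ell_f=O(k)$ by (\ref{eq:Classes}). We show by induction that for every $i\leq f$ there are $a_i,b_i\in T_i$, each on a tour of $\mathcal{W}$ of weight at most $\Delta$, such that
\begin{equation} \label{eq:Invariant}
d_H(u,a_i)+d_H(b_i,v)\leq(\ell_i-1)\Delta\qquad\text{and}\qquad a_i\sim_{\ell_i,\Delta}b_i~.
\end{equation}
For $i=0$, take $a_0=u$ and $b_0=v$. In each step below, the new vertices are joined to the previous ones by chains with parameter $\Delta$, so they again lie on tours of weight at most $\Delta$.

Let $i<c$. The tour $W_{a_i}$ has weight at most $\Delta$, and contains some $y\in Y\subseteq T_i$. Thus $a_i\sim_{1,\Delta}y$. We use the guarantee of Lemma \ref{lemma:Step} for the pair $(a_i,y)$, and let $a_{i+1}=y$ in its first case, and $a_{i+1}=a'$ in its second. In both cases, $a_{i+1}\in T_{i+1}$, $d_H(a_i,a_{i+1})\leq2\Delta$ and $a_i\sim_{2,\Delta}a_{i+1}$. In the same way, a pair $(y',b_i)$ with $y'\in Y$ on $W_{b_i}$ gives $b_{i+1}\in T_{i+1}$ with $d_H(b_{i+1},b_i)\leq2\Delta$ and $b_{i+1}\sim_{2,\Delta}b_i$. Since $\ell_{i+1}=\ell_i+4$, (\ref{eq:Invariant}) holds for $i+1$.

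Let $c\leq i<f$. We use the guarantee of Lemma \ref{lemma:Step} for the pair $(a_i,b_i)$. Its first case would give $d_H(u,v)\leq2\ell_i\Delta$, contrary to our assumption. So the second case holds, and we take $a_{i+1}=a'$ and $b_{i+1}=b'$. Since $\ell_{i+1}=\ell_i+2(\ell_i+1)$, (\ref{eq:Invariant}) holds for $i+1$.

Finally, the parameter $t$ of Lemma \ref{lemma:Finish} satisfies
\[t\leq1+\frac{2\log N}{\log x_c}\leq1+2(k+1)(6/7)^c\leq3(k+1)(6/7)^c~,\]
where the last step uses (\ref{eq:Classes}). Combining that lemma with (\ref{eq:Invariant}) for $i=f$, we get
\[d_H(u,v)\leq(2t+1)\ell_f\Delta=O\left(k\cdot(c+1)(6/7)^c\right)\cdot\Delta=O(k)\cdot\Delta~.\qedhere\]
\end{proof}

The stretch in Theorem \ref{thm:Subset} is optimal up to a constant factor. For every fixed $\alpha$ there are arbitrarily large undirected graphs with $s$ vertices, $s^{1+\Omega(1/\alpha)}$ edges, and girth greater than $2\alpha$ (e.g., \cite{LPS88}). If we direct every edge both ways and take $S=V$, then a roundtrip $\alpha$-spanner must keep all the edges.

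Applying Theorem \ref{thm:Subset} to the set of endpoints of the given pairs yields the following.

\begin{corollary} \label{cor:Pairwise}
For every weighted directed $n$-vertex graph, set $\mathcal{P}$ of $p$ pairs, and integer $k\geq1$, there is a $\mathcal{P}$-pairwise roundtrip $O(k)$-spanner with size $O((n+p^{1+1/k})\log^2(k+1))$.
\end{corollary}

\subsection{Source-wise Spanners}

We now follow the undirected reduction from subset to source-wise spanners \cite{EFN17,NS24}, with Theorem \ref{thm:Reach} in place of the shortest path forest.

\begin{theorem} \label{thm:Sourcewise}
Let $G=(V,E)$ be a weighted directed $n$-vertex graph, let $S\subseteq V$ be nonempty, and let $j,k\geq1$ be integers. There is a source-wise roundtrip $O(jk)$-spanner for $S$ with size
\[O\left(n^{1+2^{-j}}+(n+|S|^{1+1/k})\log^2(k+1)\right)~.\]
\end{theorem}

\begin{proof}
Let $H$ be the union of the subset spanner of Theorem \ref{thm:Subset}, and of the two subgraphs obtained by applying Theorem \ref{thm:Reach} to $G$ and to its reverse. The size of $H$ is as stated.

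Fix $\sigma\in S$ and $v\in V$, and let $\Delta=r(\sigma,v)\geq\rho(v)$. By Theorem \ref{thm:Reach}, $H$ contains a walk of cost $O(j)\cdot\Delta$ from $v$ to some source $\sigma'$. This cost bounds both $d_H(v,\sigma')$ and $r(v,\sigma')$. Hence $r(\sigma',\sigma)=O(j)\cdot\Delta$, and
\[d_H(v,\sigma)\leq d_H(v,\sigma')+O(k)\cdot r(\sigma',\sigma)=O(jk)\cdot\Delta~.\]
The same argument in the reversed graph bounds $d_H(\sigma,v)$.
\end{proof}

Together with the lower bound, this determines the tradeoff for polynomially many sources.

\begin{corollary} \label{cor:Tight}
Fix $0<\gamma<1$, and consider directed graphs with $n$ vertices and $\lceil n^\gamma\rceil$ sources, for large enough $n$. The following hold, with constants that depend only on $\gamma$.
\begin{enumerate}
\item There is a constant $\alpha_0$ such that for every integer $\alpha_0\leq\alpha\leq\frac{1}{10}\log\log n$, the worst-case size of the sparsest source-wise roundtrip $\alpha$-spanner is $n^{1+2^{-\Theta(\alpha)}}$.
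\item Stretch $O(\log\log n)$ is always achievable with $O(n)$ edges, while stretch $\lfloor\frac{1}{10}\log\log n\rfloor$ may require $n\cdot2^{\Omega(\sqrt{\log n})}$ edges.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $k=\left\lceil\frac{\gamma}{1-\gamma}\right\rceil$, so that $|S|^{1+1/k}=O(n)$. Theorem \ref{thm:Sourcewise} gives size $O(n^{1+2^{-j}})$ with stretch at most $C_\gamma j$, for some constant $C_\gamma\geq1$. The two upper bounds follow by choosing $j=\lfloor\alpha/C_\gamma\rfloor$ and $j=\lceil\log\log n\rceil$, respectively.

Theorem \ref{thm:SourcewiseLB} gives the lower bound $n^{1+\gamma2^{-5\alpha}}/(88\alpha)$. For $\alpha\leq\frac{1}{10}\log\log n$ we have $n^{\gamma2^{-5\alpha}}\geq2^{\gamma\sqrt{\log n}}$. This proves the lower bound in the second item. It also shows that in the first item, the factor $88\alpha$ and the constant factor of the upper bound are absorbed in the exponent.
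\end{proof}

\end{document}
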